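\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
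\newcommand{\cT}{\mathcal T}
\newcommand{\Ageom}{\mathcal A_{\mathrm{geom}}}

\title[Theta bases and saturation for symplectic branching]{Theta Bases and Saturation for Symplectic Branching in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $n\ge2$ we identify the branching algebra of
$\SL_{2n}\downarrow\Sp_{2n}$, localized at the frozen functions of its
Laurent phenomenon structure, with the specialized Keel--Yu mirror algebra
of an explicit smooth affine variety built from square-zero matrices. The
theta functions indexed by the lattice points of a cone with $(n-1)(3n-1)$
explicit inequalities form a homogeneous basis of the branching algebra,
adapted to all frozen valuations. Such theta bases were previously known for
$n\le5$. Reading the cone as a space of symmetric honeycombs, we then prove
that the branching semigroup is saturated for every $n$. This too was known
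for $n\le5$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $G=\SL_{2n}$ and $K=\Sp_{2n}$, with $n\ge2$. Restriction of
representations from $G$ to $K$ is encoded by the graded algebra
\[
 \B_n=\C[G]^{U_G^-\times U_K},\qquad
 (\B_n)_{\lambda,\mu}\simeq\Hom_K\bigl(V_K(\mu),V_G(\lambda)\bigr).
\]
Fei \cite{Fei} proved that $\B_n$ is the upper Laurent phenomenon (LP)
algebra of a seed $\Sigma_n$ with $3n-1$ frozen functions. For $n\le5$ he
constructed a theta basis of $\B_n$ which is indexed by the lattice points of
an explicit cone and is adapted to the frozen valuations. The cases $n\ge6$
were left open \cite[Remark~9.4]{Fei}. The same bound $n\le5$ appears in the
saturation theorem of Pasquier and Ressayre for this pair
\cite[Theorem~5]{PR}. We remove the bound from both results.

\subsection*{A mirror made of square-zero matrices}
Let $e_0$ be the lower triangular nilpotent matrix with $n$ Jordan blocks of
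size two. In its orbit under conjugation by lower unitriangular matrices, let
$V_n^\circ$ be the open set where the lower left corner minors of sizes
$1,\ldots,n$ are nonzero. Put $V_n=V_n^\circ\times(\C^*)^{2n-1}$. This is a
smooth affine log Calabi--Yau variety containing a torus, so Keel and Yu
\cite{KY} attach to it an algebra with a theta basis. We write
$\Ageom(V_n)_1$ for this algebra with all curve classes set to $1$, and $R_n$
for the localization of $\B_n$ at the frozen functions.
Theorem~\ref{thm:main} gives, for every $n\ge2$,
\[
 \Ageom(V_n)_1\simeq R_n,\qquad
 \B_n=\bigoplus_{m\in\cC_n\cap L}\C\Theta_m,\qquad
 \nu_f\Bigl(\sum_m\alpha_m\Theta_m\Bigr)=\min_{\alpha_m\ne0}\phi_f(m).
\]
Here $\nu_f$ is the order along the frozen function $f$. The lattice $L$, the
piecewise linear functions $\phi_f$, and the cone $\cC_n$ are given by closed
formulas in Section~\ref{sec:cone}. Each $\Theta_m$ has nonnegative integer
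Laurent coefficients in the suitably normalized seed $\Sigma_n$
(Proposition~\ref{prop:positive}).

The comparison in \cite{Fei} needs a binomial seed with copositive principal
matrix, and its hypotheses are checked one rank at a time. We use no such
seed. We find a polynomial ring inside the mirror algebra, and identify its
filtrations with those given by the raising operators of $G$. Only one family
of structure constants has to be computed, and a change of torus shows that
they equal $1$. We do not decide whether, for $n=4,5$, our variety and basis
coincide with those of \cite{Fei}.

Cutting out a basis by tropicalized boundary functions follows
\cite{GS,GHKK,KW}, and our boundary functions are modelled on the rhombus
potentials of \cite{GS}. Valuative independence of cluster theta functions is
proved in \cite{CMMM}. General existence theorems for valuatively independent
bases are due to Blum--Liu \cite{BL} and, for upper LP algebras, to Fei
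\cite{FeiTheta}. These theorems do not identify the algebra with a mirror
algebra, and \cite{FeiTheta} shows that the specialized double mirror of an LP
algebra can fail to return it. Such an identification is obtained for
three-point conformal blocks in \cite{FeiBlocks}.

\subsection*{Polyhedral branching rules and saturation}
The weight fibres of $\cC_n$ count all restriction multiplicities. Counting
rules valid in every rank were already known, notably Sundaram's rule
\cite{Sundaram} and its form in flagged hives \cite{KumarTorres}. The points
of $\cC_n$ are hives with a reflection symmetry, and this lets us prove
saturation. Theorem~\ref{thm:saturation} states that, for all $n\ge2$ and
$k\ge1$,
\[
 |\lambda|\equiv|\mu|\pmod2,\quad V_K(k\mu)\subset V_G(k\lambda)
 \quad\Longrightarrow\quad V_K(\mu)\subset V_G(\lambda).
\]
The parity condition is necessary, because of the central element $-1$.

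We use the honeycombs of Knutson--Tao \cite{KT} through the frameworks of
Moitra--Postnikov--Woodruff \cite{MPW}. A symmetric version of their argument
removes all cycles except some half-integral ones. Half-integral loops are
also the obstacle in Min's proof of saturation for Newell--Littlewood numbers
\cite{Min}, where they are removed in pairs on a M\"obius strip. In our case
two such cycles need not meet. We join their components by means of the
tropical B\'ezout theorem and the Cauchy--Schwarz inequality. The recent
tensor saturation theorem for even spin groups \cite{Spin} concerns a
different pair and is not used.

\subsection*{Organization}
Part~I defines the cone in Section~\ref{sec:branching}, studies $V_n$ in
Section~\ref{sec:mirror}, and proves the comparison in
Section~\ref{sec:comparison}. Part~II uses only the resulting counting
formula. Section~\ref{sec:honey} reduces saturation to a statement about
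pairs of half-integral cycles, which is proved in Section~\ref{sec:join}.

\part{Theta bases for \texorpdfstring{$A_{2n-1}\downarrow C_n$}{A2n-1 to Cn}}
\section{The branching algebra and the cone}\label{sec:branching}

\subsection{The Gauss chart}
Put $N=2n$ and $\bar k=N+1-k$. We write a weight of $G$ as
$\lambda=\sum_i\ell_i\omega_i$, or as a sequence with
$\lambda_i-\lambda_{i+1}=\ell_i$ and $\lambda_N=0$. Its restriction to $K$ is
$\pi\lambda=(\lambda_k-\lambda_{\bar k})_{k\le n}$. Set
\[
 \cI=\{(i,j):1\le i<j,\ i+j\le N\},\qquad
 K_i=\{1,\ldots,N-i\}\setminus\{i,i+1\}\quad(1\le i<N).
\]
Symbols indexed by $\cI$ are always extended symmetrically, so that
$a_{ji}=a_{ij}$. Let $\beta_{ij}$ be the restriction of the sum of the $i$th
and $j$th standard weights. For $(i,j)\in\cI$ these are the $n(n-1)$ short
positive roots of $K$. We recall three facts from \cite{Fei}.

First, the frozen functions $p_i$ $(1\le i<N)$, $s_{2r}$ $(1\le r<n)$, and
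$c_n$ are pairwise nonassociate primes of the factorial ring $\B_n$. Their
degrees are
\[
 (\omega_i;\pi\omega_i),\qquad(\omega_{2r};0),\qquad
 (\omega_1+\omega_3+\cdots+\omega_{N-1};(1^n)),
\]
and each spans its homogeneous component. The last assertion is classical for
$p_i$ and $s_{2r}$; for the rest see
\cite[Propositions~1.1, 2.2 and~2.5]{Fei}.

Second, by \cite[Proposition~4.1 and its proof]{Fei},
\begin{equation}\label{eq:gauss}
 \B_n[p_1^{-1},\ldots,p_{N-1}^{-1}]
 =\C[p_1^{\pm1},\ldots,p_{N-1}^{\pm1}][a_{ij}:(i,j)\in\cI].
\end{equation}
Here $a_{ij}$, $i<j$, is an entry of $uJu^{\mathsf t}$, where $u$ is the upper
unitriangular Gauss factor and $J$ is the antidiagonal symplectic form. It has
degree $(0;-\beta_{ij})$. The other entries above the diagonal are
$a_{k\bar k}=1$ and $a_{ij}=0$ for $i+j>N+1$.

Third, let $D_i$ be left differentiation of $u$ by the $i$th simple root
vector. Thus $D_ia_{ik}=a_{i+1,k}$ for $k\in K_i$, and $D_i$ kills the other
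variables. For $0\ne F\in\C[a]$, let $\deg_iF$ be the largest $d$ with
$D_i^dF\ne0$. Then \cite[Lemma~8.3]{Fei} gives
\begin{equation}\label{eq:regular}
 p^\ell F\in\B_n\quad\Longleftrightarrow\quad
 \deg_iF\le\ell_i\ \text{ for all }i.
\end{equation}

\subsection{The cone}\label{sec:cone}
Let $L=\Z^{\cI}\oplus\Z^{N-1}$, with points $m=(b,\ell)$ and the convention
$b_{ii}=0$. For $1\le k\le N-i$, define linear forms
\[
 r_i=\sum_{j\le N-i}b_{ij},\qquad
 h_{ik}=\ell_i-\sum_{j\le k}b_{ij}+\sum_{j<k}b_{i+1,j},
\]
and put $r_N=0$. The weight of $m$ is $\wt(m)=(\lambda;\mu)$, where
\begin{equation}\label{eq:weight}
 \lambda=\sum_i\ell_i\omega_i,\qquad
 \mu=\pi\lambda-\sum_{(i,j)\in\cI}b_{ij}\beta_{ij},\qquad
 \mu_k=\lambda_k-\lambda_{\bar k}-r_k+r_{\bar k}.
\end{equation}

Let $\cG$ be the graph on $\cI$ which joins $(p+1,q)$ to $(p,q+1)$, and
$(r-1,r+1)$ to $(r,r+2)$, whenever both pairs lie in $\cI$. It is a forest
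whose components are
\[
 \cI_{s_{2r}}=\{(i,j)\in\cI:i+j=2r+1\},\qquad
 \cI_{c_n}=\{(i,j)\in\cI:i+j\text{ even}\}.
\]
Define
\begin{equation}\label{eq:phi}
 \phi_{p_i}=\min_{k\in K_i}h_{ik},\qquad
 \phi_f=\min_{(i,j)\in\cI_f}b_{ij}\quad(f=s_{2r},c_n).
\end{equation}
The cone on which all these functions are nonnegative is
\[
 \cC_n=\{m\in L_\R:\ b_{ij}\ge0\ ((i,j)\in\cI),\quad
                    h_{ik}\ge0\ (1\le i<N,\ k\in K_i)\}.
\]
It is defined by $n(n-1)+(n-1)(2n-1)=(n-1)(3n-1)$ inequalities. For a frozen
function $f$, let $m_f=(b,\ell)$, where $\ell$ is the left degree of $f$, and
$b$ is zero for $f=p_i$ and the indicator function of $\cI_f$ otherwise.

\begin{lemma}\label{lem:cone}
One has $\wt(m_f)=\deg f$, and every linear form in the definition of
$\phi_{f'}$ takes the value $\delta_{ff'}$ at $m_f$. The real points with
$b\ge0$ and a given weight form a bounded set, which is $\{0\}$ for weight
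zero.
\end{lemma}
\begin{proof}
For $m_{s_{2r}}$ we have $r_k=\lambda_k$ for all $k$. For $m_{c_n}$, the
difference $\lambda_k-r_k$ is $1$ for $k\le n$ and $0$ otherwise. This gives
the weights. If $k<k'$ are consecutive in $K_i$, then
\begin{equation}\label{eq:consecutive}
 h_{ik'}-h_{ik}=b_{i+1,k}-b_{ik'},
\end{equation}
and the two pairs on the right are adjacent in $\cG$. So it suffices to
evaluate the first form in $\phi_{p_i}$. This is $\ell_i-b_{1i}$ for $i\ge2$
and $\ell_1-b_{13}$ for $i=1$, and it has the stated values. The last
assertion holds because the $\beta_{ij}$ are positive roots.
\end{proof}

\section{The mirror variety}\label{sec:mirror}

\subsection{A torus of minors}
Let $w_1,\ldots,w_N$ be the standard basis of $\C^N$, so that
$e_0w_{2k-1}=w_{2k}$ and $e_0w_{2k}=0$. Let $U^-$ be the lower unitriangular
group and $Z\subset U^-$ the centralizer of $e_0$. The orbit
\[
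 \cO=\{X^{-1}e_0X:X\in U^-\}\simeq Z\backslash U^-
\]
is smooth and affine. For an $N\times N$ matrix $X$ with columns $x_k$, and
for $0\le p\le q$ with $p+q\le N$, let $u_{pq}=u_{qp}$ be the determinant of
the first $p+q$ rows of
\[
 (x_1,\ldots,x_q,e_0x_1,\ldots,e_0x_p).
\]
Let $v_r$ be the minor of $X$ with rows $1,3,\ldots,2r-1$ and columns
$1,\ldots,r$. Separating odd and even rows gives
\begin{equation}\label{eq:diagonal}
 u_{pp}=\pm v_p^2,\qquad u_{p,p+1}=\pm v_pv_{p+1}.
\end{equation}
Signs written $\pm$ will play no role in this section.

On $U^-$ these functions are $Z$-invariant, and $u_{0q}=v_0=v_1=1$. As a
function on $\cO$, $u_{pq}$ is the minor with rows $q+1,\ldots,q+p$ and
columns $1,\ldots,p$. The \emph{chart functions} are
\[
 u_{pq}\quad((p,q)\in\cI,\ q\ge p+2),\qquad v_r\quad(2\le r\le n).
\]
We call $v_n$ and the $u_{pq}$ with $p+q=N$ \emph{outer}, and the others
\emph{inner}. Thus $V_n^\circ\subset\cO$ is the locus where the outer
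functions are nonzero. Let $t_1,\ldots,t_{N-1}$ be the coordinates on the
second factor of $V_n=V_n^\circ\times(\C^*)^{N-1}$.

\begin{lemma}\label{lem:coprime}
No prime divisor of $\cO$ lies in the zero loci of two chart functions.
\end{lemma}
\begin{proof}
We first show that the chart functions are irreducible on the space of all
matrices $X$. This is clear for the minors $v_r$. The functions $u_{pq}$ and
$v_r$ are right invariant under upper unitriangular matrices, of weights
$\omega_p+\omega_q$ and $\omega_r$. Their factors are again invariant, and so
have dominant weights.

For $q\ge p+2$, the polynomial $u_{pq}$ has degree one in $X_{p+q,q}$, with
coefficient $\pm u_{p,q-1}$. If it were reducible, it would share a prime
factor with this coefficient. By induction on $q$, that factor is $u_{p,q-1}$
if $q>p+2$, and is $v_{p+1}$ or $v_p$ if $q=p+2$. Division by $u_{p,q-1}$ or
$v_{p+1}$ would leave a nondominant weight. The factor $v_p$ is excluded by
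the matrix with $x_k=w_{2k+1}$ for $k\le p$, $x_{p+1}=w_1$, and $x_{p+2}=w_2$,
at which $v_p=0$ and $u_{p,p+2}=\pm1$.

No chart function is a leading principal minor. On the big Gauss cell each is
its restriction to $U^-$ times a torus character. Hence the restrictions to
$U^-$ are pairwise nonassociate primes, and the assertion descends to $\cO$.
\end{proof}

\begin{proposition}\label{prop:torus}
The chart functions identify their nonvanishing locus $T^\circ\subset\cO$ with
a torus. Its invariant volume form extends to a nowhere vanishing form on
$V_n^\circ$. Thus $V_n$ is a smooth affine log Calabi--Yau variety with open
torus $T=T^\circ\times(\C^*)^{N-1}$.
\end{proposition}
\begin{proof}
The group $Z$ acts on the odd and even rows of $X$ by
\[
 (X^{\rm odd},X^{\rm even})\longmapsto
 (hX^{\rm odd},\,hX^{\rm even}+h'X^{\rm odd}),
\]
with $h$ lower unitriangular and $h'$ lower triangular of size $n$. Where
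$v_2\cdots v_n\ne0$, elimination gives a unique representative with $X_{ik}=0$
for $k\le i/2$. Clearing row $2r-1$ is a linear system with determinant
$v_{r-1}$, and clearing row $2r$ is one with determinant $v_r$. The remaining
entries $X_{iq}$, $i/2<q<i$, are therefore coordinates on this open subset of
$\cO$. In them the $U^-$-invariant volume form of $\cO$ is
\[
 \mathrm{vol}=\prod_{r=1}^nv_{r-1}v_r\cdot\bigwedge dX_{iq}.
\]

Order these entries by row and then by column. We have
$v_r=v_{r-1}X_{2r-1,r}$, and $u_{pq}$ is $\pm u_{p,q-1}X_{p+q,q}$ plus a
polynomial in earlier entries. Each leading coefficient is a monomial in
earlier chart functions, so the system can be solved successively. This proves
the first assertion. By \eqref{eq:diagonal}, the product of the leading
coefficients is $\pm\prod_rv_{r-1}v_r$ times the product of the inner
functions. Hence the torus volume form is $\pm\mathrm{vol}$ divided by the
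product of the outer functions.
\end{proof}

For $(i,j)\in\cI$, put
\[
 y_{ij}=\frac{u_{ij}u_{i-1,j-1}}{u_{i-1,j}u_{i,j-1}}.
\]
By \eqref{eq:diagonal} the same expression is $\pm1$ when $i=j$. Telescoping
gives
\[
 u_{pq}=\pm\prod_{i\le p,\ j\le q,\ i\ne j}y_{ij},\qquad
 v_r=\pm\prod_{i<j\le r}y_{ij}.
\]
So the $y_{ij}$ and $t_i$ are coordinates on $T$. We identify its cocharacter
lattice with $L$, and write $y^h$ for the character of a linear form $h$, with
$y^{b_{ij}}=y_{ij}$ and $y^{\ell_i}=t_i$. Then
\begin{equation}\label{eq:characters}
 y^{h_{ik}}=\pm t_i\frac{u_{i+1,k-1}u_{i-1,k}}{u_{ik}u_{i,k-1}},\qquad
 y^{-r_k}=\pm\frac{u_{k-1,N-k}}{u_{k,N-k}},\qquad
 y^{r_k-r_{\bar k}}=\pm\frac{u_{k,N-k}}{u_{k-1,\bar k}}.
\end{equation}
In particular $y^{-r_k}$ is regular on $V_n$, and the character of each
coordinate of $\wt$ is a unit on $V_n$. We shall also use the regular
functions
\begin{equation}\label{eq:g}
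 g_{ij}=u_{i,j-1}\,y^{-r_1-\cdots-r_i}
 =\pm\prod_{(i',j')\in\cI,\ i'\le i,\ j'\ge j}y_{i'j'}^{-1},
 \qquad(i,j)\in\cI.
\end{equation}

Write the $y_{ij}$ as monomials in the chart functions. An inner $u_{pq}$ has
negative exponent exactly in $y_{p+1,q}$ and $y_{p,q+1}$. An inner $v_r$ has
negative exponent exactly in $y_{r-1,r+1}$ and $y_{r,r+2}$, since
$y_{i,i+1}=\pm v_{i-1}v_{i+1}/u_{i-1,i+1}$. These exponents all equal $-1$. In
this way the inner functions \emph{label} the edges of $\cG$.

\subsection{Boundary functions}
\begin{proposition}\label{prop:potentials}
For suitable signs, the functions
\[
 \Psi_{p_i}=\sum_{k\in K_i}\pm y^{h_{ik}},\qquad
 \Psi_f=\sum_{(i,j)\in\cI_f}\pm y_{ij}\quad(f=s_{2r},c_n)
\]
are regular on $V_n$ and have the following properties.
\begin{enumerate}
\item Let $\cT\subset\cI_f$ be connected in $\cG$. The partial sum $\Psi_\cT$
of $\Psi_f$ over $\cT$ becomes regular after multiplication by the labels of
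the edges leaving $\cT$.
\item For each $i$, there is a principal open subset $T_i\subset V_n$ which is
a torus and on which $\Psi_{p_i}$ is invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $i$. The flow $x_i\mapsto x_i+\tau x_{i+1}$ acts on $\cO$. Let $\partial$
be its generator. For $k\in K_i$ we have
\begin{equation}\label{eq:plucker}
 u_{i,k-1}\,\partial u_{ik}-u_{ik}\,\partial u_{i,k-1}
 =\pm u_{i+1,k-1}u_{i-1,k}.
\end{equation}
To see this for $k<i$, work in the first $i+k$ coordinates, fix the vectors
$x_1,\ldots,x_{i-1}$, $e_0x_1,\ldots,e_0x_{k-1}$, and apply the three-term
Pl\"ucker relation to $x_i,x_{i+1},e_0x_k,w_{i+k}$. For $k>i+1$, interchange
the roles of $x_j$ and $e_0x_j$.

Write $K_i=\{k_1<\cdots<k_s\}$. Put $\xi_0=1$ and $\xi_a=u_{ik_a}$, except
that $\xi_a=v_i$ if $k_a=i-1$. Then $\xi_1,\ldots,\xi_s$ are chart functions,
and only $\xi_s$ is outer. The derivation $\partial$ kills all other chart
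functions and all $\eta_a=\partial\xi_a$. By \eqref{eq:diagonal},
\eqref{eq:characters}, and \eqref{eq:plucker},
\begin{equation}\label{eq:wronskian}
 \frac{\eta_a}{\xi_a}-\frac{\eta_{a-1}}{\xi_{a-1}}
 =\pm\frac{y^{h_{ik_a}}}{t_i}=\frac{\kappa_a}{\xi_{a-1}\xi_a},
\end{equation}
where $\pm\kappa_a$ is a Laurent monomial in the other chart functions.
Summing, we may take $\Psi_{p_i}=t_i\eta_s/\xi_s$, which is regular.

Let $a<s$. By Lemma~\ref{lem:coprime}, the sum of \eqref{eq:wronskian} for $a$
and $a+1$ has no pole along $\xi_a=0$. By \eqref{eq:consecutive}, this sum is
$y_{ik_{a+1}}\pm y_{i+1,k_a}$ times a monomial not involving $\xi_a$. Every
inner function occurs as some $\xi_a$. So for each edge of $\cG$, a signed sum
of the two adjacent $y_{ij}$ has no pole along its label. Since $\cG$ is a
forest, the signs can be chosen consistently. The only possible poles of
$\Psi_\cT$ are then simple poles along the labels of the edges leaving $\cT$.
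This proves (1) and the regularity of $\Psi_f$.

For (2), let $\Omega\subset\cO$ be the locus where $\eta_2,\ldots,\eta_s$ and
the chart functions other than the $\xi_a$ are nonzero. There
$\eta_1=\kappa_1$ is nonzero as well. These functions, together with $\xi_s$,
define a map
\[
 \rho:\Omega\longrightarrow(\C^*)^{n(n-1)-1}\times\C.
\]
The relations $\xi_{a-1}\eta_a-\xi_a\eta_{a-1}=\kappa_a$ express every $\xi_a$
as a regular function on the target. Read in the other direction, they express
the $\eta_a$ in the coordinates of $T^\circ$. Thus $\rho$ is an isomorphism
over the locus $\xi_1\cdots\xi_s\ne0$. It is equivariant for the flow, which
acts by $\xi_a\mapsto\xi_a+\tau\eta_a$, and the translates of this locus cover
the target. So $\rho$ is an isomorphism. Take
$T_i=(\Omega\cap\{\xi_s\ne0\})\times(\C^*)^{N-1}$.
\end{proof}

\section{Comparison with the mirror algebra}\label{sec:comparison}

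\subsection{The Keel--Yu algebra}
Let $V$ be a smooth connected affine log Calabi--Yau variety containing an
open torus. The set $\Sk(V,\Z)$ consists of $0$ and the positive integer
multiples of the divisorial valuations along which the volume form has a pole.
We write $P(\psi)$ for the value of $P\in\Sk(V,\Z)$ on a function $\psi$. Each
open torus identifies $\Sk(V,\Z)$ with its cocharacter lattice, and then
$P(\psi)$ is the minimum of $P$ on the exponents of $\psi$.

The commutative algebra $\Ageom(V)_1$ has a basis $\vartheta_P$,
$P\in\Sk(V,\Z)$, with $\vartheta_0=1$. Let $\Tr$ be the coefficient of
$\vartheta_0$. We use the following results of \cite{KY}: Definition~1.1,
Theorems~1.2 and~1.6, and Remark~1.3 for the first two, and the convexity
theorem, Theorem~15.8, applied to a principal divisor, for the third.
\begin{itemize}
\item[(K1)] A product $\vartheta_P\vartheta_Q$ is a finite sum of theta
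functions with coefficients in $\N$. It does not depend on the choice of open
torus.
\item[(K2)] Let $k\ge2$. Choose a compactification $Y$ with simple normal
crossing boundary $D$ on which each nonzero $P_j$ is $n_j\ord_{D_j}$, and put
$n_j=0$ if $P_j=0$. Fix general points $q_1,\ldots,q_k,q\in\mathbb P^1$. Then
$\Tr(\vartheta_{P_1}\cdots\vartheta_{P_k})$ is the number of maps
$\varphi:\mathbb P^1\to Y$ that send $q$ to a given general point, satisfy
$\varphi^{-1}(D)=\sum n_jq_j$, and send $q_j$ to the open stratum of $D_j$
when $P_j\ne0$.
\item[(K3)] If $\vartheta_M$ occurs in $\vartheta_P\vartheta_Q$, then
$M(\psi)\ge P(\psi)+Q(\psi)$ for every nonzero regular function $\psi$ on $V$.
\end{itemize}
We then say that $M$ \emph{occurs} in the product. The next lemma is a form of
the triangularity used in \cite{KY,FeiTheta}. We prove it because we need it
in several tori.

\begin{lemma}\label{lem:leading}
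Let $g$ be regular on $V$, and suppose that $T'=\{g\ne0\}$ is a torus. Add
points of $\Sk(V,\Z)$ in the cocharacter lattice of $T'$. Then $P+Q$ occurs in
$\vartheta_P\vartheta_Q$ with coefficient $1$, and every other $M$ that occurs
has $M(g)>P(g)+Q(g)$.
\end{lemma}
\begin{proof}
On $T'$ the function $g$ is a multiple of a character, so $P(g)$ is linear in
$P$. We claim that if $\sum P_j(g)\ge0$, then $\Tr(\prod\vartheta_{P_j})$ is
$1$ when $\sum P_j=0$ and is $0$ otherwise.

Let $\varphi$ be as in (K2). The nonzero rational function $g\circ\varphi$ is
regular away from the $q_j$ and has order at least $P_j(g)$ at $q_j$. Its
divisor has degree zero, so these orders are exact and there are no other
zeros. Hence $\varphi$ avoids the closure of $V\setminus T'$, and each
character $\chi$ of $T'$ pulls back to a function with divisor
$\sum P_j(\chi)q_j$. It follows that $\sum P_j=0$ and that $\varphi$ is
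determined by $\varphi(q)$. Conversely, if $\sum P_j=0$, these divisors define
a curve through the general point. It meets each $D_j$ at a general point and
is counted in (K2). This proves the claim.

By (K3), every $M'$ occurring in $\vartheta_P\vartheta_Q$ has
$M'(g)\ge P(g)+Q(g)$. Let $M$ satisfy $M(g)=P(g)+Q(g)$. The claim for two
factors shows that $\Tr(\vartheta_P\vartheta_Q\vartheta_{-M})$ is the
coefficient of $\vartheta_M$. The claim for three factors shows that it is
$\delta_{M,P+Q}$.
\end{proof}

\subsection{A polynomial ring in the mirror algebra}
Put $\A=\Ageom(V_n)_1$, and use the torus $T$ to index its basis by $L$.
Proposition~\ref{prop:potentials} gives $m(\Psi_f)=\phi_f(m)$. Applying (K3)
to the units in \eqref{eq:characters}, to the $t_i$, and to their inverses
shows that $\A$ is graded by $\wt$.

Call $\cJ\subset\cI$ \emph{closed} if, whenever it contains $(i',j')$, it
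contains every $(i,j)\in\cI$ with $i'\le i<j\le j'$. Put
$g_\cJ=\prod_{(i,j)\notin\cJ}g_{ij}$. The main theorem needs only the case
$\cJ=\cI$ of the next lemma. The general case is used in
Section~\ref{sec:positive}.

\begin{lemma}\label{lem:shift}
Let $\cJ$ be closed. Let $P=(b,\ell)$, where $b$ is supported on $\cJ$ and is
constant on each component of $\cG|_\cJ$. Then every $M\ne P+Q$ occurring in
$\vartheta_P\vartheta_Q$ has $M(g_\cJ)>Q(g_\cJ)$. In particular, for every
frozen $f$ and every $m\in L$,
\begin{equation}\label{eq:shift}
 \vartheta_{\pm m_f}\vartheta_m=\vartheta_{m\pm m_f}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:g}, a point of $L$ has its $b$-part supported on $\cJ$ exactly
when it vanishes on all $g_{ij}$ with $(i,j)\notin\cJ$. Let $M'$ occur in
$\vartheta_P\vartheta_{-P}$. It is nonnegative on these $g_{ij}$ by (K3).
Suppose that $M'(g_\cJ)=0$, so that its $b$-part is supported on $\cJ$.

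An edge of $\cG$ from $\cJ$ to a pair $(i,j)\notin\cJ$ has a label dividing
$u_{i,j-1}$, and hence dividing $g_\cJ$. So $g_\cJ\Psi_\cT$ is regular for each
component $\cT$ of $\cG|_\cJ$. The values of $P$ and $-P$ on this function sum
to zero. By (K3) the $b$-part of $M'$ is nonnegative on $\cT$. Since $M'$ has
weight zero, Lemma~\ref{lem:cone} gives $M'=0$.

Thus every index other than $Q$ occurring in
$\vartheta_P\vartheta_{-P}\vartheta_Q$ has value greater than $Q(g_\cJ)$ on
$g_\cJ$. If $M$ occurs in $\vartheta_P\vartheta_Q$, then $M-P$ occurs in this
triple product, by (K1) and Lemma~\ref{lem:leading}. As $P(g_\cJ)=0$, the first
assertion follows. For \eqref{eq:shift}, take $\cJ=\cI$ and $g_\cJ=1$.
\end{proof}

Let $\epsilon_{ij}\in L$ be the basis vector of $(i,j)\in\cI$, and let $\A^+$
be the span of the $\vartheta_{(b,\ell)}$ with $b\ge0$.

\begin{lemma}\label{lem:polynomial}
The assignment $p_i\mapsto\vartheta_{m_{p_i}}$,
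$a_{ij}\mapsto\vartheta_{\epsilon_{ij}}$ is a graded isomorphism from the ring
\eqref{eq:gauss} onto $\A^+$.
\end{lemma}
\begin{proof}
By (K3) for $\Psi_{s_{2r}}$ and $\Psi_{c_n}$, the space $\A^+$ is a
subalgebra. The $\vartheta_{m_{p_i}}$ are units in it by \eqref{eq:shift}. By
Lemma~\ref{lem:leading}, the image of $p^\ell a^b$ is $\vartheta_{(b,\ell)}$
plus theta functions in $\A^+$ of the same weight, with larger value on the
product of the chart functions. Each weight has finitely many indices with
$b\ge0$. So the map is unitriangular in each weight.
\end{proof}

\subsection{The raising operators and the theta basis}
We identify the two rings in Lemma~\ref{lem:polynomial}. For
$F=\sum\alpha_m\vartheta_m\ne0$, put
$\phi_f(F)=\min_{\alpha_m\ne0}\phi_f(m)$. By (K3),
$\phi_f(FF')\ge\phi_f(F)+\phi_f(F')$.

\begin{proposition}\label{prop:filtration}
For $0\ne F\in\C[a]$ and every $i$, one has $\phi_{p_i}(F)=-\deg_iF$.
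\end{proposition}
\begin{proof}
Write $\phi=\phi_{p_i}$. Its value is $-1$ on the variables $a_{ik}$,
$k\in K_i$, and $0$ on the other variables. For $j<k$ in $K_i$, put
\[
 \Delta_{jk}=a_{i+1,j}a_{ik}-a_{ij}a_{i+1,k}\in\ker D_i,
\]
where $a_{i+1,k}=1=\vartheta_0$ if $k=N-i$.

\emph{The minors satisfy $\phi(\Delta_{jk})\ge0$.}
Let $S=\{i,i+1,j,k\}$, and let $(b,0)$ occur in either of the two products in
$\Delta_{jk}$. Then $b\ge0$. Applying (K3) to the regular functions $y^{-r_x}$
shows that $r_x(b)\le1$ for $x\in S$ and $r_x(b)=0$ otherwise. So $b$ is a
partial matching of $S$. By \eqref{eq:weight}, its set of unmatched elements
is stable under $x\mapsto\bar x$. Hence $b$ is obtained from one of the three
perfect matchings of $S$ by deleting any pairs $\{x,\bar x\}$.

The matchings $\{i,i+1\},\{j,k\}$ and $\{i+1,j\},\{i,k\}$ give $\phi\ge0$. So
only the index $M$ of $\{i,j\},\{i+1,k\}$ can have $\phi<0$. Now apply
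Lemma~\ref{lem:leading} in the torus $T_i$. The function $\Psi_{p_i}$ is a unit
there, so $\phi$ is additive on the cocharacter lattice of $T_i$. Each of the
two products therefore contains, with coefficient $1$, a theta function with
$\phi=-1$. This must be $\vartheta_M$, and it cancels in $\Delta_{jk}$.

\emph{The inclusion $\ker D_i^{d+1}\subset\{\phi\ge-d\}$.}
It suffices to show that $\ker D_i^{d+1}$ is spanned by products of minors
$\Delta_{jk}$, variables killed by $D_i$, and at most $d$ variables $a_{ik}$
with $k\in K_i$. If $i\ne n$, then $k^*=N-i$ lies in $K_i$. Replacing the
coordinates $a_{ij}$, $j\in K_i\setminus\{k^*\}$, by $\Delta_{jk^*}$ turns $D_i$
into $\partial/\partial a_{ik^*}$, and the assertion follows. If $i=n$, then
$D_i$ is part of the $\mathfrak{sl}_2$-action on the two rows $(a_{ik})$ and
$(a_{i+1,k})$, $k\in K_i$. By the first fundamental theorem for $\SL_2$, its
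kernel is generated by the minors and the variables it kills. If $D_-$ is the
opposite derivation, then $\ker D_i^{d+1}=\sum_{e\le d}D_-^e\ker D_i$. Since
$D_-$ kills the minors, the assertion follows again.

\emph{Equality.}
Given a monomial $a^b$, go through its factors $a_{ik}$, $k\in K_i$, in
increasing order of $k$. Pair each with an unused factor $a_{i+1,j}$ with
$j\in K_i$ and $j<k$, if there is one. The number left unpaired is
\[
 \max_{k\in K_i}\Bigl(\sum_{j\le k}b_{ij}-\sum_{j<k}b_{i+1,j}\Bigr)
 =-\phi(b,0).
\]
Replace each pair by $\Delta_{jk}$. The result is a homogeneous polynomial
$F_b$ with $\deg_iF_b\le-\phi(b,0)$. If we give $a_{ik}$ degree $k$ for
$k\in K_i$, and the other variables degree zero, then $F_b$ is $a^b$ plus terms
of lower degree. So the $F_b$ are linearly independent. In each weight, the
dimension of $\ker D_i^{d+1}$ is thus at least the number of $b\ge0$ with
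$\phi(b,0)\ge-d$. The inclusion is therefore an equality.
\end{proof}

\begin{theorem}[Theta bases in every rank]\label{thm:main}
For every $n\ge2$ there is a graded isomorphism
$\Ageom(V_n)_1\xrightarrow{\sim}R_n$, $\vartheta_m\mapsto\Theta_m$, with
$\deg\Theta_m=\wt(m)$. For every frozen function $f$ and every finite nonzero
sum,
\begin{equation}\label{eq:valuation}
 \nu_f\Bigl(\sum_m\alpha_m\Theta_m\Bigr)=\min_{\alpha_m\ne0}\phi_f(m).
\end{equation}
Hence, for arbitrary integers $d_f$, the $\Theta_m$ with $\phi_f(m)\ge d_f$ for
all $f$ form a basis of $\{F\in R_n:\nu_f(F)\ge d_f\text{ for all }f\}$. In
particular $\B_n=\bigoplus_{m\in\cC_n\cap L}\C\Theta_m$, and
\begin{equation}\label{eq:count}
 \dim\Hom_K\bigl(V_K(\mu),V_G(\lambda)\bigr)
 =\#\{m\in\cC_n\cap L:\wt(m)=(\lambda;\mu)\}.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:shift} and Proposition~\ref{prop:filtration},
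$\phi_{p_i}(p^\ell F)=\ell_i-\deg_iF$. Thus \eqref{eq:regular} identifies $\B_n$
with the span of the $\vartheta_m\in\A^+$ having all $\phi_{p_i}(m)\ge0$, that
is, with $m\in\cC_n$.

By Lemma~\ref{lem:cone}, $\vartheta_{m_f}$ lies in the component of $\B_n$
spanned by $f$, so it is a nonzero multiple of $f$. By \eqref{eq:shift} it is a
unit in $\A$. Multiplication by it permutes the theta basis, raises $\phi_f$ by
one, and preserves the other $\phi_{f'}$. Hence $\A$ is the localization $R_n$
of $\B_n$.

To prove \eqref{eq:valuation}, multiply the sum $F$ by a Laurent monomial in
the frozen functions so that $\phi_f(F)=0$ for every $f$. This changes both
sides equally. Then $F\in\B_n$ and $F/f\notin\B_n$, so $\nu_f(F)=0$. The
remaining statements follow.
\end{proof}

\subsection{Laurent positivity}\label{sec:positive}
Inverting the variables of $\Sigma_n$ turns $\B_n$ into their Laurent ring
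\cite[Proposition~4.8]{Fei}. Each of these variables spans its homogeneous
component, by \cite[Proposition~2.2]{Fei} and, for $n=3$, the decomposition
$\mathfrak{sl}_6=\mathfrak{sp}_6\oplus V_K(1,1,0)$. We may therefore rescale
them to be theta functions.

\begin{proposition}\label{prop:positive}
Every monomial in the rescaled variables of $\Sigma_n$ is a theta function.
Every $\Theta_m$ is a Laurent polynomial in them with coefficients in $\N$.
\end{proposition}
\begin{proof}
We first construct one chart with these properties. Enumerate $\cI$ as
$\iota_1,\ldots,\iota_d$ with $j-i$ weakly increasing. The sets
$\cJ_k=\{\iota_1,\ldots,\iota_k\}$ are closed. Let $\A_k$ be the span of the
$\vartheta_{(b,0)}$ with $b\ge0$ supported on $\cJ_k$. A point with $b\ge0$ has
value at most zero on $g_{\cJ_k}$, with equality exactly when $b$ is supported
on $\cJ_k$. So (K3) and the proof of Lemma~\ref{lem:polynomial} give
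$\A_k=\C[a_{\iota_1},\ldots,a_{\iota_k}]$.

Let $\cT_k$ be the component of $\iota_k$ in $\cG|_{\cJ_k}$, and let
$z_k\in\A_k$ be the theta function of its indicator. By Lemma~\ref{lem:shift},
multiplication by $z_k$ sends theta functions in $\A_k$ to theta functions.
Hence all monomials in the $z_k$ and $p_i$ are distinct theta functions. The
set $\cT_k\setminus\{\iota_k\}$ is a union of components of $\cG|_{\cJ_{k-1}}$,
each of which is an earlier $\cT_j$. Its theta function $z'$ is thus a product
of earlier $z_j$. Since $\epsilon_{\iota_k}(g_{\cJ_{k-1}})=-1$,
Lemma~\ref{lem:shift} gives $z'a_{\iota_k}\in z_k+\A_{k-1}$. By induction,
$\A^+$ lies in the Laurent ring of the $z_k$ and $p_i$. So does $\A$, because
each $\vartheta_{m_f}$ is a monomial in them. Clearing denominators and using
(K1) shows that theta functions have nonnegative coefficients in this chart.

Let $X_+$ be the set of complex points of $\Spec\A$ at which all theta
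functions are real and positive. It is the nonempty set where the $z_k$ and
$p_i$ are positive. It is closed, since $\vartheta_m\vartheta_{-m}\ge1$ on
$X_+$ by (K1) and Lemma~\ref{lem:leading}. It lies in the connected orthant
$Y_+$ where the rescaled variables of $\Sigma_n$ are positive. The antilinear
automorphism of $\A$ fixing the theta basis fixes these variables, so theta
functions are real on $Y_+$. Thus $X_+$ is also open in $Y_+$, and $X_+=Y_+$.

Let $F$ be a monomial in the rescaled variables, and let $\vartheta_m$ occur in
it. By (K1), the Laurent polynomial $\vartheta_m/F$ takes values in $(0,1]$ on
$Y_+$. It is therefore constant. So only one theta function occurs in $F$, with
coefficient $1$ by Lemma~\ref{lem:leading}. Clearing denominators and using
(K1) again proves the second assertion.
\end{proof}

\part{Saturation}
\section{Symmetric honeycombs}\label{sec:honey}
Throughout this part, $\lambda$ and $\mu$ are dominant integral weights of $G$
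and $K$, written as partitions.

\subsection{Hives and frameworks}
Let $\E=\{x\in\R^3:x_1+x_2+x_3=0\}$, and put
\[
 d_1=(0,-1,1),\quad d_2=(1,0,-1),\quad d_3=(-1,1,0),\qquad
 \sigma(x)=(-x_2,-x_1,-x_3).
\]
The reflection $\sigma$ exchanges $d_1$ and $d_2$ and fixes the \emph{axis}
$x_3=0$. A segment parallel to $d_k$ has \emph{colour} $k$, and its constant
coordinate $x_k$ is its \emph{position}. A \emph{honeycomb} is a finite
balanced sum of such segments and of rays in the directions $d_k$, with
positive integer multiplicities.

A \emph{hive} is a function $H$ on $\{(p,q)\in\N^2:p+q\le N\}$, with
$H(0,0)=0$, whose piecewise linear extension to the triangulation by the lines
$p,q,p+q\in\Z$ is concave. Taking the corner locus of
$\max_{p,q}(H(p,q)-px_1+qx_2)$ is a bijection from hives to honeycombs with $N$
rays of each colour \cite{KT}. An edge is dual to a side of a domain of
linearity of $H$, and its multiplicity is the lattice length of that side. The
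hive is integral exactly when all positions are integers.

Following \cite{MPW}, but allowing length zero, a \emph{framework} is a finite
trivalent graph with legs, together with a map $x$ from its vertices to $\E$,
subject to these conditions. Each vertex is positive or negative and meets one
edge of each colour. A bounded edge of colour $k$ joins a positive vertex $v$
to a negative vertex $w$, and $x(w)-x(v)=l\,d_k$ with \emph{length} $l\ge0$. A
leg of colour $k$ is attached to a positive vertex $v$ and is drawn as
$x(v)+\R_{\ge0}d_k$. Edges may cross or overlap, and their sum is a honeycomb.
The positions of the three edges at a vertex sum to zero.

A framework is \emph{integral} if all its positions are integers. It is
\emph{symmetric} if its graph has an involution $\sigma$ without fixed vertices
which preserves signs, exchanges the colours $1$ and $2$, and satisfies
$x(\sigma v)=\sigma x(v)$. Then $\sigma$ fixes no edge, and it negates
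positions. A symmetric framework has \emph{boundary} $(\lambda,\mu)$ if its legs
of colour $1$ have positions $\lambda_1,\ldots,\lambda_N$ and those of colour
$3$ have positions $\pm\mu_1,\ldots,\pm\mu_n$.

\begin{lemma}\label{lem:resolve}
A honeycomb comes from a symmetric framework if and only if it is
$\sigma$-invariant and its edges on the axis have even multiplicity. The
framework can then be chosen with no positive and negative vertices at the same
point. A framework that does have such a pair has strictly more vertices.
\end{lemma}
\begin{proof}
Necessity holds because $\sigma$ acts freely on edges. Conversely, split each
edge of the honeycomb into strands of multiplicity one, with $\sigma$ acting
freely on the strands. At a vertex of the honeycomb, balancing says that the
number of strands leaving in direction $d_k$, minus the number leaving in
direction $-d_k$, is an integer $t$ independent of $k$. Form $|t|$ trivalent
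vertices with the sign of $t$, and join the remaining strands in straight
pairs. Off the axis, make these choices in one half-plane and reflect them. On
the axis $t$ is even. Choose $|t|/2$ triples of strands which are disjoint from
each other and from their reflections, add the reflected triples, and pair the
remaining strands equivariantly.

In any framework with this honeycomb, $t$ is the number of positive vertices at
the point minus the number of negative ones. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:translate}
If $\cC_n$ has a real point of weight $(\lambda;\mu)$, there is a symmetric
framework with boundary $(\lambda,\mu)$. If there is an integral such
framework, then $\cC_n$ has a lattice point of weight $(\lambda;\mu)$.
\end{lemma}
\begin{proof}
The functions with $H(p,q)=H(q,p)$ and $H(p,0)=\lambda_1+\cdots+\lambda_p$ are
uniquely of the form
\[
 H(p,q)=\sum_{i\le p}\lambda_i+\sum_{j\le q}\lambda_j
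        -\sum_{i\le p,\ j\le q}b_{ij}
\]
for a symmetric array $b$, where for the moment we allow $b_{ii}\ne0$. When the
diagonal vanishes, concavity across the three kinds of unit edge says that
$b_{ij}\ge0$ and that $h_{ik}\ge0$ for all $1\le k\le N-i$. The inequalities
with $k\in\{i,i+1\}$ are redundant. Indeed $h_{i,i+1}=h_{ii}$, and this equals
$h_{i,i-1}+b_{i-1,i+1}$ for $i\ge2$ and $h_{13}+b_{13}$ for $i=1$. Moreover
\[
 H(k,N-k)-H(k-1,\bar k)=\lambda_k-\lambda_{\bar k}-r_k+r_{\bar k}.
\]
So the points of $\cC_n$ of weight $(\lambda;\mu)$ correspond to the symmetric
hives with all $b_{ii}=0$ whose rays have the required positions. Lattice
points correspond to integral hives.

An edge on the axis is dual to a side joining some $(p,q)$ to $(q,p)$. Its
multiplicity is odd exactly when this side contains a unit edge from $(i-1,i)$
to $(i,i-1)$. Such a unit edge lies in a side exactly when $b_{ii}>0$. Now
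apply Lemma~\ref{lem:resolve}.
\end{proof}

\subsection{Minimal frameworks}
Call a symmetric framework with boundary $(\lambda,\mu)$ \emph{minimal} if it
has the fewest possible vertices. By Lemma~\ref{lem:resolve}, it has no
positive and negative vertices at the same point. In particular all its lengths
are positive.

A \emph{deformation} of a symmetric framework is a real function $z$ on the
edges which vanishes on the legs, sums to zero at each vertex, and satisfies
$z(\sigma e)=-z(e)$. Adding $z$ to the positions moves each vertex $v$ by the
vector $z(v)\in\E$ formed by the values on its three edges. The result is a
symmetric framework with the same boundary, provided no length becomes
negative.

\begin{lemma}\label{lem:minimal}
A minimal framework has no nonzero deformation. Each connected component is
either a tree with integer positions, or is $\sigma$-invariant with a unique
cycle, on which $\sigma$ acts as a half-turn. In the second case the positions
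off the cycle are integers, and those on the cycle lie either all in $\Z$ or
all in $\frac12+\Z$. Call the component \emph{odd} in the last case. The number
of odd components is congruent to $|\lambda|+|\mu|$ modulo $2$.
\end{lemma}
\begin{proof}
Each component has a leg, at a vertex maximizing a general linear function. It
has equally many legs of each colour, namely the number of its positive
vertices minus the number of its negative ones. A deformation preserving all
lengths translates each component and fixes these legs, so it is zero. If a
deformation changes some length, add multiples of it until the first length
becomes zero. This gives a minimal framework with an edge of length zero, which
is impossible.

Orient the edges from positive to negative vertices. Deformations are then the
real $1$-cycles that are anti-invariant under $\sigma$. Hence a component not
preserved by $\sigma$ is a tree. Suppose $A$ is preserved, and let $A/\sigma$
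have first Betti number $\beta$. Since $\sigma$ acts freely, $A$ has first
Betti number $2\beta-1$, and its anti-invariant cycles have dimension
$\beta-1$. So $A$ has a unique cycle, and $\sigma$ is a half-turn on it.

Starting from the legs, the vertex equations show that all edges off the cycles
have integer positions. Consecutive edges of a cycle thus have opposite
positions modulo $\Z$. An edge $e$ of the cycle, of position $c$, is an even
number of steps from $\sigma e$, whose position is $-c$. So $2c\in\Z$.

Cut $A$ at $e$ and $\sigma e$. Add the vertex equations of one half, with the
signs of the vertices. This shows that the positions of the legs in that half
sum to $\pm2c$. In the same way, the positions of the legs of a tree sum to
zero. Take one half of each invariant component and one tree from each pair.
Together they contain one leg from each $\sigma$-orbit, so their positions sum
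to $|\lambda|+|\mu|$ modulo $2$.
\end{proof}

\section{Joining two odd components}\label{sec:join}
Fix a minimal framework. Let $A$ be an odd component, and let $a$ be a point on
an edge $e$ of $A$ of colour $k$. Cut $e$ at $a$ into the part $e^+$ leaving
$a$ in direction $d_k$ and the part $e^-$ leaving in direction $-d_k$. Cut
$\sigma e$ likewise at $\sigma a$. There are two simple paths in $A$ from $a$
to $\sigma a$. Let $z_A$ be their average, as a chain on the edges oriented
along the $d_k$.

The function $z_A$ is $\pm\frac12$ on the cycle, $\pm1$ on the paths from $a$
and $\sigma a$ to the cycle, and zero elsewhere. Adding $\pm z_A$ therefore
makes all positions integers. It sums to zero at the original vertices,
satisfies $z_A\circ\sigma=-z_A$, and has
\[
 z_A(e^+)=\tau(e),\qquad z_A(e^-)=\tau(e)-1.
\]
Here $\tau(e)=\frac12$ if $e$ is on the cycle, $\tau(e)=1$ if $e^+$ leads to
the cycle, and $\tau(e)=0$ if $e^-$ does.

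\subsection{Intersections of odd components}
\begin{lemma}\label{lem:overlap}
Let $e$ and $f$ be edges of distinct odd components $A$ and $B$ which overlap
in a segment. Then neither lies on a cycle, and the same direction along the
segment leads to both cycles.
\end{lemma}
\begin{proof}
The edges have the same position, so both or neither lie on a cycle. If the
assertion fails, then $\tau(e)+\tau(f)=1$. Cut both edges at a common interior
point, join $e^+$ to $f^-$ and $f^+$ to $e^-$, and do the same at the reflected
point. The new framework has the same vertices and boundary, so it is minimal.
But $z_A-z_B$ is a nonzero deformation of it, contrary to
Lemma~\ref{lem:minimal}.
\end{proof}

Let $\deg A$ be the number of legs of $A$ of each colour. Let
$\langle A,B\rangle$ be the number of ordered pairs, consisting of a leg of $A$
and a leg of $B$, with the same colour and position. This is the scalar product
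of the vectors of leg multiplicities.

Regard $A$ and $B$ as topological graphs mapped to $\E$, and form the fibre
product $A\times_\E B$. It is a graph with legs, of the following form. A
\emph{crossing} of two edges of different colours at interior points is an
isolated point. Overlaps give its edges and its $\langle A,B\rangle$ legs. A
vertex of one factor lying inside an edge of the other gives a univalent
vertex, which we call an \emph{end}. Two vertices at the same point have the
same sign, and give a trivalent vertex. For a component $\Gamma$ other than a
crossing, let $\rho_\Gamma$ be its number of ends and $\beta_\Gamma$ its first
Betti number.

\begin{lemma}\label{lem:bezout}
For odd components $A$ and $B$, possibly equal,
\begin{equation}\label{eq:bezout}
 \deg A\,\deg B-\langle A,B\rangle
 =\#\{\text{crossings}\}+\sum_\Gamma2(\rho_\Gamma+\beta_\Gamma-1)>0.
\end{equation}
\end{lemma}
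\begin{proof}
The components are plane tropical curves of degrees $\deg A$ and $\deg B$.
After a small general translation of $B$, their edges cross $\deg A\,\deg B$
times, by the tropical B\'ezout theorem \cite[Section~1.3]{MS}. Exactly one of
these intersections lies near each crossing, each end, and each trivalent
vertex of the fibre product. Indeed, a tripod meets a general line parallel to
one of its arms once, and meets a general translate of itself once. There are
no other intersections.

If $\Gamma$ has $t$ trivalent vertices and $l$ legs, counting half-edges gives
$t+\rho_\Gamma-l=2(\rho_\Gamma+\beta_\Gamma-1)$. Summing proves the equality.
Each summand is nonnegative: if $\Gamma$ has no end, it is a finite cover of
$A$, and so contains a cycle.

We next prove strict positivity for $A=B$. The cycle of $A$ is
$\sigma$-invariant, so it meets the axis. Its edges of colour $3$ have nonzero
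positions and miss the axis. If it meets the axis inside an edge $e$, then $e$
and $\sigma e$ give a crossing. Otherwise it meets the axis at a vertex $v$,
where its edges have colours $1$ and $2$. Walk along the cycle from $v$ and
from $\sigma v$ at equal speeds, starting both walks with colour $1$. Since
$\sigma$ is a half-turn exchanging the two colours, the walks approach each
other on the cycle. They have the same image in $\E$ as long as they reach
vertices simultaneously, because the cycle uses the two half-integral edges at
each vertex. This cannot continue until they meet, since the cycle is immersed.
So they reach an end of the component of $(v,\sigma v)$. Starting with colour
$2$ gives a second end, on the other half of the cycle. This component
contributes positively.

Thus $\langle A,A\rangle<(\deg A)^2$ for every odd component. The
Cauchy--Schwarz inequality gives $\langle A,B\rangle<\deg A\,\deg B$.
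\end{proof}

\begin{lemma}\label{lem:contact}
Let $A\ne B$ be odd components. After possibly exchanging them, one of the
following holds.
\begin{enumerate}
\item An edge $e$ of $A$ and an edge $f$ of $B$ form a crossing.
\item A vertex $v$ of $A$ lies inside an edge $f$ of $B$, neither is on a
cycle, and the paths from this point to the two cycles start in the same
direction.
\end{enumerate}
\end{lemma}
\begin{proof}
If there is no crossing, \eqref{eq:bezout} gives a component $\Gamma$ with
$\rho_\Gamma+\beta_\Gamma\ge2$. By Lemma~\ref{lem:overlap}, we can direct each
of its edges away from both cycles. Every trivalent vertex then has exactly one
incoming edge, the legs point outwards, and there is no directed cycle. So
$\Gamma$ is a tree rooted at one end. It has a second end, at which its edge
arrives, and this gives (2).
\end{proof}

\subsection{The integral framework}
\begin{proposition}\label{prop:join}
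For distinct odd components $A$ and $B$, there is an integral symmetric
framework whose legs have the same colours and positions as those of
$A\sqcup B$.
\end{proposition}
\begin{proof}
In case (1) of Lemma~\ref{lem:contact}, cut $e$ and $f$ at the crossing. In
case (2), let $e$ be an edge at $v$ whose colour differs from that of $f$, and
cut $e$ and $f$ at $x(v)$. The part of $e$ attached to $v$ then has length
zero. List coordinates in the order: colour of $e$, colour of $f$, third
colour. In this order, the three vectors $d_k$ are
\[
 \varepsilon(0,-1,1),\qquad\varepsilon(1,0,-1),\qquad\varepsilon(-1,1,0)
\]
for a sign $\varepsilon$. Attach $e^+,f^+$ to a new positive vertex $v^+$, and
$e^-,f^-$ to a new negative vertex $v^-$. Join $v^+$ to $v^-$ by an edge
$\gamma$ of the third colour and of length zero. Do the same at the reflected
point.

Put $z=\varepsilon(z_A-z_B)$. It extends to a deformation of the new framework,
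with
\begin{align*}
 z(v^+)&=\varepsilon\bigl(\tau(e),\,-\tau(f),\,\tau(f)-\tau(e)\bigr),\\
 z(v^-)&=\varepsilon\bigl(\tau(e)-1,\,1-\tau(f),\,\tau(f)-\tau(e)\bigr).
\end{align*}
After adding $z$, all positions are integers, including that of $\gamma$ by the
vertex equation. Hence all lengths are integers. It remains to show that they
are nonnegative.

\emph{Edges of length zero.}
We have $z(v^-)-z(v^+)=\varepsilon(-1,1,0)$, so $\gamma$ acquires length $1$.
In case (2), suppose first that $v$ is positive. Then $\tau(e)=0$, $\tau(f)=1$,
and $z(v)=\varepsilon(-1,1,0)$, so $z(v^-)-z(v)=\varepsilon(0,-1,1)$. If $v$ is
negative, then $\tau(e)=1$, $\tau(f)=0$, and $z(v)=\varepsilon(1,-1,0)$, so
$z(v)-z(v^+)=\varepsilon(0,-1,1)$. Either way the part of $e$ attached to $v$
acquires length $1$. The same holds for the reflected edges.

\emph{Edges of positive length.}
It suffices to show that the length of such a bounded edge $h$ changes by at
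most $1$, since an integer greater than $-1$ is nonnegative. The displacements
of its two endpoints share the coordinate $z(h)$. Up to sign, the change of
length is their difference in either other coordinate. All displacements have
coordinates in $[-1,1]$ with sum zero. There are three cases.

If $|z(h)|=1$, each other coordinate is confined to an interval of length $1$.

If $z(h)=0$, then $h$ is off the cycle of its component, and its endpoint
farther from that cycle does not move.

If $|z(h)|=\frac12$, then $h$ lies on a cycle. Every vertex on that cycle has
displacement a permutation of $(\frac12,-\frac12,0)$, except at the two places
where the cycle is cut or is met by the paths from the cuts. These places are
exchanged by $\sigma$, so $h$ does not join them. Say $z(h)=\frac12$. Another
coordinate then lies in $\{-\frac12,0\}$ at one endpoint and in $[-1,\frac12]$
at the other. The difference is again at most $1$.
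\end{proof}

\begin{theorem}[Saturation]\label{thm:saturation}
Let $n\ge2$, and let $\lambda,\mu$ be dominant integral weights of $\SL_{2n}$
and $\Sp_{2n}$. The following are equivalent.
\begin{enumerate}
\item $V_K(\mu)$ occurs in $V_G(\lambda)$.
\item $|\lambda|\equiv|\mu|\pmod2$, and $V_K(k\mu)$ occurs in $V_G(k\lambda)$
for some $k\ge1$.
\item $|\lambda|\equiv|\mu|\pmod2$, and $\cC_n$ has a real point of weight
$(\lambda;\mu)$.
\end{enumerate}
In particular, the branching semigroup of $\SL_{2n}\downarrow\Sp_{2n}$ is
saturated in the lattice it generates.
\end{theorem}
\begin{proof}
The action of $-1\in K$ shows that (1) implies (2). Given (2), divide a lattice
point supplied by \eqref{eq:count} by $k$ to obtain (3).

Assume (3). By Lemma~\ref{lem:translate} there is a symmetric framework with
boundary $(\lambda,\mu)$. Choose a minimal one. By Lemma~\ref{lem:minimal}, it
has an even number of odd components, and its other components are integral.
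Group the odd components in pairs, and replace each pair using
Proposition~\ref{prop:join}. The result is an integral symmetric framework with
boundary $(\lambda,\mu)$. Lemma~\ref{lem:translate} and \eqref{eq:count} now
give (1).
\end{proof}

\end{document}
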